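\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\AD}{{\mathbb{A}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\End}{{\operatorname{End}}}
\newcommand{\Ind}{{\operatorname{Ind}}}
\newcommand{\diag}{{\operatorname{diag}}}

\let\la=\lambda
\let\La=\Lambda
\let\vhi=\varphi
\let\eps=\varepsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Obstructing strong convergence]{Obstructing strong convergence\\
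 in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We use Gelfand--Graev representations and metaplectic theta functions to bound
the finite-dimensional unitary representations of $\SL_3(\FF_q[t])$, $q>2$,
away from its regular representation. In particular, this group is not purely
matricial field. We deduce the same for all arithmetic groups of relative rank
at least three over a global function field, and for those of relative type
$A_2$ or $G_2$ if the field has more than two constants.
\end{abstract}

\maketitle

\section{Introduction}   \label{sec:intro}
Let $\Gamma$ be a countable group, with regular representation $\la_\Gamma$. A
sequence of finite-dimensional unitary representations $\pi_j$ of $\Gamma$
\emph{converges strongly} to $\la_\Gamma$ if
$\|\pi_j(z)\|\to\|\la_\Gamma(z)\|$ for all $z\in\CC\Gamma$, and $\Gamma$ is
called \emph{purely matricial field} if it has such a sequence. Free groups are
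purely matricial field by Haagerup and Thorbj{\o}rnsen \cite{HT05}, and many
further examples are now known, see \cite{LM25,MT23,GKMP26} and the survey
\cite{Ma25}. In the other direction, Magee and de la Salle \cite{MS24} showed
that $\SL_4(\ZZ)$ is not, as each of its finite-dimensional unitary
representations has a non-zero vector fixed by $\SL_2(\ZZ)$. They also raised
the question of what happens for $\SL_3$. There, by an example of Deligne, such
fixed vectors already fail to exist in cuspidal representations over finite
fields.
\smallskip

Here we consider this question in positive characteristic. We prove that
$\SL_3(\FF_q[t])$ is not purely matricial field for any $q>2$. More precisely,
there is a single matrix over its group algebra which has norm at most~$2$ in
the regular representation, but norm at least $q^{1/2}+q^{-1/2}-\eps$ in every
non-zero finite-dimensional unitary representation (see Theorem~\ref{thm:SL3}).
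It follows in Theorem~\ref{thm:main} that an $S$-arithmetic subgroup of a
simple group over a global function field is never purely matricial field if
the relative rank is at least three, nor if the relative root system has type
$A_2$ or $G_2$ and the field has more than two constants. Outside type $A$ this
covers all forms of absolute rank at least eight (see
Corollary~\ref{cor:types}).

The role of the fixed vectors is taken over by Gelfand--Graev representations
of the groups $\SL_2(\FF_q[t]/(f))$, which do occur in all representations of
$\SL_3(\FF_q[t])$ (see Proposition~\ref{prop:GG}). Each of them has a
constituent carrying a non-tempered automorphic form on a fixed cover of
$\SL_2$. These forms are theta functions in the sense of Kubota \cite{Ku69},
Kazhdan--Patterson \cite{KP84} and Hoffstein \cite{Ho92}. We allow covers of
any degree dividing $q-1$, so that characteristic~$2$ is included, and in
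Section~\ref{sec:theta} we derive what we need about them from a computation on
the Bruhat--Tits tree. Such forms are incompatible with strong convergence by
Theorem~\ref{thm:induce}, whose proof adapts an idea of Hide and Magee
\cite{HM23}.

Our method does not decide the case of $\SL_3(\FF_2[t])$, nor that of groups of
relative type $B_2$ or $BC_2$ or of relative rank at most one.

\section{Bounding induced representations}   \label{sec:bound}

Throughout, $q$ is a power of a prime $p$, $A=\FF_q[t]$, $K=\FF_q(t)$ and
$\La=\SL_2(A)$. For a place $v$ of $K$ we denote by $K_v$ the completion, by
$\cO_v$ its ring of integers and by $\mathfrak p_v$ the maximal ideal. Thus
$K_\infty=\FF_q((t^{-1}))$, with $|t|=q$. We write
$$h(x)=\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix},\qquad
  u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},$$
and $N(R)=\{u(x)\mid x\in R\}$ for an additive group $R$. All representations
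are unitary. A representation of $\Gamma$ is applied entrywise to matrices over
$\CC\Gamma$.

\subsection{Asymptotically tempered sequences}
We call a sequence of non-zero finite-dimensional representations $\pi_j$ of
$\Gamma$ \emph{asymptotically tempered} if
\begin{equation}   \label{eq:temp}
  \limsup_j\|\pi_j(z)\|\le\|\la_\Gamma(z)\|
\end{equation}
for all $z\in\CC\Gamma$. A purely matricial field group has such a sequence.
The following properties are well known (see for example \cite{LM25,Ma25}).

\begin{lem}   \label{lem:perm}
 Assume that $\Gamma$ has an asymptotically tempered sequence $(\pi_j)$.
 \begin{enumerate}
  \item[\rm(a)] The inequality \eqref{eq:temp} holds for all square matrices
   $z$ over $\CC\Gamma$.
  \item[\rm(b)] Let $\Delta$ be a group with a subgroup $\Delta_0$ of finite
   index admitting a homomorphism $\Delta_0\to\Gamma$ with finite kernel. Then
   $\Delta$ has an asymptotically tempered sequence.
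 \end{enumerate}
\end{lem}

\begin{proof}
Let $V_j$ be the space of $\pi_j$. By assumption $z\mapsto(\pi_j(z))_j$ extends
to a $*$-homomorphism from the reduced $C^*$-algebra of $\Gamma$ to
$\prod_j\End(V_j)/\bigoplus_j\End(V_j)$. It is completely contractive, which
gives~(a). In~(b), the pull-back of $\la_\Gamma$ to $\Delta_0$ is contained in a
multiple of $\la_{\Delta_0}$, so the pull-backs of the $\pi_j$ are
asymptotically tempered. For $z\in\CC\Delta$ there is a matrix $z'$ over
$\CC\Delta_0$ with $(\Ind_{\Delta_0}^\Delta\pi)(z)=\pi(z')$ for all $\pi$. As
$\la_{\Delta_0}$ induces to $\la_\Delta$, we conclude by~(a).
\end{proof}

\subsection{The tree}   \label{subsec:tree}
Let $X$ be the $(q+1)$-regular tree of $\SL_2(K_\infty)$, and for $i\in\ZZ$ let
$x_i$ be the vertex given by the lattice $t^i\cO_\infty\oplus\cO_\infty$. Then
$h(t^m)x_0=x_{2m}$, and $u(b)$ fixes $x_i$ if and only if $|b|\le q^i$. Every
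vertex is conjugate under $N(K_\infty)$ to a unique $x_i$, and we call $i$ its
\emph{level}. A vertex of level $i$ has one neighbour of level $i+1$ and $q$
neighbours of level $i-1$. The vertices reached from $x$ by paths of decreasing
level, including $x$, are its \emph{descendants}.

The ray $x_0,x_1,\ldots$ is a fundamental domain for $\La$, see
\cite[II.1.6]{Se80}. The stabilisers are $\La_0=\SL_2(\FF_q)$ and
$$\La_i=\{h(\zeta)u(b)\mid\zeta\in\FF_q^\times,\ b\in A,\ \deg b\le i\}
  \qquad\text{for $i\ge1$}.$$
The union $\La_\infty$ of the $\La_i$ with $i\ge1$ is a locally finite group.
Since $K_\infty=A+\cO_\infty$, the group $N(A)$ is transitive on the vertices
of any given level $i\ge0$.

\subsection{The metaplectic cover}   \label{subsec:cover}
For the remainder of this section and in Section~\ref{sec:theta} we assume that
$q>2$. We fix a divisor $n>1$ of $q-1$ and an embedding into $\CC^\times$ of
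the group $\mu_n\le\FF_q^\times$ of $n$th roots of unity. Let $\AD$ be the ring
of ad\`eles of $K$ and $(\,,\,)_v$ the Hilbert symbol of order $n$ at $v$. We
use the following result, see \cite{Ku69} and \cite[\S\S0.1, 0.2]{KP84}.

\begin{thm}[Kubota]   \label{thm:Kubota}
 There is a topological central extension of $\GL_2(\AD)$ by $\mu_n$ with the
 following properties:
 \begin{enumerate}
  \item[\rm(a)] it splits over $\GL_2(K)$ and over $\prod_v\SL_2(\cO_v)$;
  \item[\rm(b)] it does not split over $\SL_2(K_v)$ for any $v$;
  \item[\rm(c)] the preimage of $\GL_2(K_v)$ centralises the preimage of any
   element with trivial component at $v$;
  \item[\rm(d)] for $x,y\in K_v^\times$, preimages of $h(x)$ and $h(y)$ have
   commutator $(x,y)_v^{\pm2}$.
 \end{enumerate}
\end{thm}

Let $G_\AD$ and $G$ be the preimages of $\SL_2(\AD)$ and $\SL_2(K_\infty)$. A
function on one of these groups is \emph{genuine} if it transforms under
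$\mu_n$ by the chosen embedding. We regard $\GL_2(K)$,
$$C:=\SL_2(\cO_\infty),\qquad U_v:=\SL_2(\cO_v),\qquad
  U:=\prod_{v\ne\infty}U_v$$
as subgroups of the cover by~(a). As $n$ is prime to $p$, every pro-$p$
subgroup has a unique lift. The same then holds for $N(K_v)$, and a group
generated by pro-$p$ subgroups has at most one lift. This applies in particular
to $U_v$ and to $\SL_2(\FF_q)$.

An element $\gamma\in\La\le\GL_2(K)$ can be written uniquely as
$\gamma_G\gamma_U$ with $\gamma_G\in G$ and $\gamma_U\in U$. We identify $\La$
with a discrete subgroup of $G$ via $\gamma\mapsto\gamma_G$. By strong
approximation $G_\AD=\SL_2(K)GU$, whence
\begin{equation}   \label{eq:adelic}
  L^2(\SL_2(K)\backslash G_\AD)\cong L^2(\La\backslash(G\times U)).
\end{equation}

\subsection{Induction and norms}
For a representation $\sigma$ of $\La$ on a Hilbert space $V$, let $I(\sigma)$
be the representation of $G$ by right translation on the functions $F:G\to V$
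with $F(\gamma g)=\sigma(\gamma)F(g)$ which are square-integrable on
$\La\backslash G$. Note that $I(\la_\La)\cong\la_G$. We write $C_c^\infty(G)$
for the space of locally constant functions with compact support. In the next
proof the cusp is separated from the compact part, as in \cite{HM23} for
hyperbolic surfaces.

\begin{thm}   \label{thm:induce}
 Let $a\in C_c^\infty(G)$ and $\eps>0$. There is a square matrix $z$ over
 $\CC\La$ with $\|\la_\La(z)\|\le\|\la_G(a)\|$ such that
 $$\|I(\sigma)(a)\|\le\max\big\{\|\sigma(z)\|,\,\|\la_G(a)\|\big\}+\eps$$
 for all representations $\sigma$ of $\La$.
\end{thm}

\begin{proof}
Let $J\le C$ be an open subgroup under which $a$ is bi-invariant. We may
normalise the Haar measure to give it volume~$1$. Choose representatives
$g_\alpha$ for $\La\backslash G/J$ with $g_\alpha x_0=x_{i(\alpha)}$ and
$i(\alpha)\ge0$. Each value of $i(\alpha)$ is taken only finitely often. Let
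$n_\alpha$ be the order of the finite group
$\La\cap g_\alpha Jg_\alpha^{-1}$ and $p_\alpha\in\CC\La$ its averaging
idempotent. The map $F\mapsto(n_\alpha^{-1/2}F(g_\alpha))_\alpha$ is an isometry
from the $J$-fixed vectors of $I(\sigma)$ onto
$\bigoplus_\alpha\sigma(p_\alpha)V$. It transforms $I(\sigma)(a)$ into
$\sigma(Z)$, where $Z$ is the infinite matrix with entries
$$Z_{\alpha\beta}=(n_\alpha n_\beta)^{-1/2}
  \sum_{\gamma\in\La}a(g_\alpha^{-1}\gamma g_\beta)\,\gamma
  \ \in p_\alpha\,\CC\La\,p_\beta.$$
So $\|I(\sigma)(a)\|=\|\sigma(Z)\|\le\|a\|_1$, and in particular
$\|\la_\La(Z)\|=\|\la_G(a)\|$.
\smallskip

Let $R$ be an integer such that the support of $a$ moves $x_0$ by at most $R$.
If $\gamma$ occurs in $Z_{\alpha\beta}$, then $\gamma x_{i(\beta)}$ has distance
at most $R$ from $x_{i(\alpha)}$, so $|i(\alpha)-i(\beta)|\le R$. If moreover
$i(\alpha)>R$, then $\gamma x_{i(\beta)}$ has positive level. By
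\S\ref{subsec:tree} it is then conjugate to $x_{i(\beta)}$ under $N(A)$, and
$\gamma\in\La_\infty$. Hence every finite submatrix of
$Z':=(Z_{\alpha\beta})_{i(\alpha),i(\beta)>R}$ has its entries in the group
algebra of a finite subgroup of $\La$. It follows that
$$\|\sigma(Z')\|\le\|\la_\La(Z')\|\le\|\la_G(a)\|.$$

Now let $M>R$ and let $z$ be the finite submatrix of $Z$ given by
$i(\alpha),i(\beta)\le2M$. Clearly $\|\la_\La(z)\|\le\|\la_G(a)\|$. Set
$\theta_i=0$ for $i\le M$ and $\theta_i=\pi/2$ for $i\ge2M$, and interpolate
linearly in between. Let $\chi_0,\chi_1$ be the diagonal operators with entries
$\cos\theta_{i(\alpha)}$, respectively $\sin\theta_{i(\alpha)}$. As
$\chi_0^2+\chi_1^2=1$ we have
$$\|\chi_0\sigma(Z)\chi_0+\chi_1\sigma(Z)\chi_1\|
  \le\max\big\{\|\sigma(z)\|,\|\sigma(Z')\|\big\}.$$
Divide $\sigma(Z)$ into blocks according to the value of $i(\alpha)$. Then
$\sigma(Z)-\chi_0\sigma(Z)\chi_0-\chi_1\sigma(Z)\chi_1$ arises from $\sigma(Z)$
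by multiplying the $(i,i')$-block by $1-\cos(\theta_i-\theta_{i'})$. There are
at most $2R+1$ non-zero diagonals of blocks, so the norm of this difference is
at most $\frac12(2R+1)(\pi R/2M)^2\|a\|_1$. This is less than $\eps$ for large
$M$, independently of $\sigma$.
\end{proof}

\section{Theta functions: existence and genericity}   \label{sec:theta}

We set $\kappa:=q^{1/2}+q^{-1/2}>2$ and $r:=n/\gcd(n,2)$.

\subsection{Two Jacobi matrices}
For real numbers $a$ and $b>0$, let $J(a,b)$ be the symmetric tridiagonal
matrix, indexed by the integers $m\ge0$, with diagonal $(a,0,0,\ldots)$ and
superdiagonal $(b,1,1,\ldots)$. We view it as an operator on $\ell^2$.

\begin{lem}   \label{lem:Jacobi}
 If $|a|+b^2\le2$ then $\|J(a,b)\|\le2$. If $b^2=q+1$ then $J(a,b)$ has an
 eigenvalue of absolute value at least $\kappa$.
\end{lem}

\begin{proof}
Changing the signs of alternate basis vectors transforms $-J(a,b)$ into
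$J(-a,b)$. So the first claim follows from the identity
$$\langle(2-J(a,b))y,y\rangle
  =(2-a-b^2)y_0^2+(by_0-y_1)^2+\sum_{m\ge1}(y_m-y_{m+1})^2$$
for real vectors $y$. For the second we may assume that $a\ge0$. The vector
with $y_0=1/b$ and $y_m=q^{-m/2}$ for $m\ge1$ satisfies $J(0,b)y=\kappa y$.
Thus the maximum of the spectrum of $J(a,b)\ge J(0,b)$ is at least $\kappa$. It
is an eigenvalue, since $J(a,b)-J(0,1)$ has finite rank and $\|J(0,1)\|\le2$.
\end{proof}

\subsection{A non-tempered eigenfunction}
Let $\cF$ be the space of genuine functions on $G/C$, on which $G$ acts by left
translation. For $F\in\cF$ we regard $|F|$ as a function on the set $Gx_0$ of
vertices of even level. Let $B\le G$ be the product of the subgroups
$h(\FF_q^\times)\le C$ and $N(K_\infty)$.

\begin{lem}   \label{lem:support}
 Let $H$ be one of $B$, $C$, $\La$, and let $m\in\ZZ$, with $m\ge0$ if $H=\La$.
 The space of $H$-invariant functions in $\cF$ supported on the orbit $Hx_{2m}$
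 has dimension one if $r|m$, and is zero otherwise.
\end{lem}

\begin{proof}
Let $g\in G$ lie above $h(t^m)$. The stabiliser of $x_{2m}$ in $G$ is
$gCg^{-1}\times\mu_n$. The space in question has dimension one if the
stabiliser $H_m$ of $x_{2m}$ in $H$ lies in $gCg^{-1}$, and is zero otherwise.
In each case $H_m$ is generated by $h(\FF_q^\times)$ and pro-$p$ subgroups, and
the latter lie in $gCg^{-1}$. By Theorem~\ref{thm:Kubota}(d) the component of
$h(\zeta)$ in $\mu_n$ is $(\zeta,t)_\infty^{\pm2m}$. As $(\zeta,t)_\infty$ runs
through all of $\mu_n$ for $\zeta\in\FF_q^\times$, this is always trivial
precisely when $n|2m$.
\end{proof}

The existence of the eigenfunction in the next result is known from the theory
of residues of metaplectic Eisenstein series \cite{KP84,Ho92}. We give a direct
proof. The corresponding computation without a cover is in \cite{Ef91}.

\begin{prop}   \label{prop:eigen}
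 There exist $a_0\in C_c^\infty(G)$ with $\|\la_G(a_0)\|\le2$ and a non-zero
 genuine function in $L^2(\La\backslash G)$ which is an eigenfunction of $a_0$,
 with an eigenvalue of absolute value at least $\kappa$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:support} the $C$-invariant functions in $\cF$ are the
(possibly infinite) linear combinations of functions $d_m$, $m\ge0$, where
$|d_m|$ is the characteristic function of the sphere of radius $2rm$ around
$x_0$. Let $T$ be the $G$-equivariant convolution operator on $\cF$ with
$Td_0=d_1$. So the value of $TF$ at a vertex is a sum of the values of $F$ at
the vertices at distance $2r$, with coefficients of absolute value one. This
property determines $T$ among the equivariant convolution operators up to a
scalar. After rescaling $d_1$ we may thus assume that $T$ is self-adjoint.
\smallskip

We first compute $T$ on the $B$-invariant functions. These are the combinations
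of functions $\eta_m$, $m\in\ZZ$, where $|\eta_m|$ is the characteristic
function of the set of vertices of level $2rm$. A preimage of $h(t^r)$
normalises $B$, so we may take the $\eta_m$ to be the translates of $\eta_0$
under its powers. Then
\begin{equation}   \label{eq:model}
  T\eta_m=c_+\eta_{m+1}+c\,\eta_m+c_-\eta_{m-1}
\end{equation}
with constants not depending on $m$. Among the vertices at distance $2r$ from a
vertex $x$ of level $i$, there is one of level $i+2r$, there are $(q-1)q^{r-1}$
of level $i$, and there are $q^{2r}$ of level $i-2r$. The last ones are permuted
transitively by the stabiliser of $x$ in $N(K_\infty)$. This is a pro-$p$
group, so their contributions to \eqref{eq:model} are all equal. We obtain
$$|c_-|=1,\qquad|c|\le(q-1)q^{r-1},\qquad|c_+|=q^{2r}.$$

Next consider $T$ on the space $\cF_2$ of square-summable functions in $\cF$.
The group $B\cap C$ is transitive on the descendants of $x_0$ of any given
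level. So on the descendants of $x_0$, the function $d_m$ agrees with
$\eta_{-m}$ up to a factor of absolute value one. For $m\ge1$ all vertices at
distance $2r$ from $x_{-2rm}$ are descendants of $x_0$, and we may use
\eqref{eq:model} to evaluate $T$ at $x_{-2rm}$. It follows that the matrix of
$T$ in the orthonormal system $d_m/\|d_m\|$ is tridiagonal, with diagonal
$(0,c,c,\ldots)$ and with subdiagonal entries of absolute value
$\|d_m\|/\|d_{m-1}\|$. In particular $c$ is real. Here $\|d_0\|=1$ and
$\|d_m\|^2=(q+1)q^{2rm-1}$ for $m\ge1$. Therefore, on the $C$-invariant
functions in $\cF_2$, the operator $q^{-r}(T-c)$ is unitarily equivalent to
$J(a,b)$ with
$$|a|=q^{-r}|c|\le1-q^{-1},\qquad b^2=1+q^{-1}.$$
By Lemma~\ref{lem:Jacobi} it has norm at most~$2$ there. The translates of
$d_0$ span a dense subspace of $\cF_2$, and $T$ commutes with translations. So
the spectral projection of $q^{-r}(T-c)$ for the complement of $[-2,2]$, which
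annihilates $d_0$, vanishes on all of $\cF_2$.

Let $a_0\in C_c^\infty(G)$ be the function which acts by $q^{-r}(T-c)$ on the
genuine right $C$-invariant functions on $G$, and by zero on their orthogonal
complement. We have shown that $\|\la_G(a_0)\|\le2$.
\smallskip

Finally, by Lemma~\ref{lem:support} the $\La$-invariant functions in $\cF$ are
the combinations of functions $e_m$, $m\ge0$, supported on the orbits
$\La x_{2rm}$. As $N(A)$ is transitive on each non-negative level, we may
arrange that $e_m=\eta_m$ on all vertices of non-negative level. In
$L^2(\La\backslash G)$ we have $\|e_m\|^2=|\La_{2rm}|^{-1}$, if $C$ has
volume~$1$. For $m\ge1$ all vertices at distance $2r$ from $x_{2rm}$ have
non-negative level, so \eqref{eq:model} applies at $x_{2rm}$. Hence the matrix
of $T$ in the orthonormal system $e_m/\|e_m\|$ is tridiagonal, with diagonal
$(*,c,c,\ldots)$ and with subdiagonal entries of absolute value
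$$q^{2r}\left(\frac{|\La_{2r(m-1)}|}{|\La_{2rm}|}\right)^{1/2}=
  \begin{cases}q^r\sqrt{q+1}&\text{if $m=1$},\\ q^r&\text{if $m\ge2$}.
  \end{cases}$$
Here we used that $|\La_0|=q(q^2-1)$ and $|\La_i|=(q-1)q^{i+1}$ for $i\ge1$.
Thus on this space $a_0$ acts as $J(a',\sqrt{q+1})$ for some real number $a'$,
and we conclude by Lemma~\ref{lem:Jacobi}.
\end{proof}

\subsection{Generic representations}
Let $f\in A$ be monic. An additive character of $A/(f)$ is \emph{primitive} if
its kernel contains no non-zero ideal. We say that an irreducible
representation of $\SL_2(A/(f))$ is \emph{generic} if its restriction to
$N(A/(f))$ contains a primitive character $\psi$, that is, if it occurs in a
Gelfand--Graev representation $\Ind_{N(A/(f))}^{\SL_2(A/(f))}\psi$. For $f=1$
this is the trivial representation. Duals of generic representations are
generic. We regard all of these as representations of $\La$.

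\begin{prop}   \label{prop:generic}
 There is a finite set $\cA\subset C_c^\infty(G)$, with $\|\la_G(a)\|\le2$ for
 all $a\in\cA$, having the following property: for every monic $f\in A$ there
 exist $a\in\cA$ and a generic representation $\sigma$ of $\SL_2(A/(f))$ such
 that $\|I(\sigma)(a)\|\ge\kappa$.
\end{prop}

\begin{proof}
The group $\GL_2(K_\infty)$ acts continuously on $G$ by conjugation, preserving
the Haar measure. Scalar matrices act trivially, as $\SL_2(K_\infty)$ is
perfect. For $y\in K_\infty^\times$ let $a_y$ be the transform under
$\diag(y,1)$ of the function $a_0$ from Proposition~\ref{prop:eigen}. The
stabiliser of $a_0$ is open, so
$$\cA:=\{a_y\mid y\in\cO_\infty^\times\cup t\cO_\infty^\times\}$$
is finite. Clearly $\|\la_G(a_y)\|\le2$ for all $y$. As
$\diag(t^{2m},1)=t^mh(t^m)$, every $a_y$ is conjugate under $G$ to an element of
$\cA$. It thus suffices to find $\sigma$ with $\|I(\sigma)(a_f)\|\ge\kappa$.
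\smallskip

By \eqref{eq:adelic} the eigenfunction from Proposition~\ref{prop:eigen} extends
to a genuine, right $U$-invariant function
$\vhi\in L^2(\SL_2(K)\backslash G_\AD)$. Let $\mu$ be its eigenvalue. Put
$d=\diag(f,1)\in\GL_2(K)$ and
$$\vhi'(g):=\vhi(d^{-1}gd)\qquad\text{for $g\in G_\AD$}.$$
Then $\vhi'$ is again a non-zero genuine function in
$L^2(\SL_2(K)\backslash G_\AD)$. It is an eigenfunction of $a_f$ with eigenvalue
$\mu$, and it is right invariant under $dUd^{-1}$. For $v\nmid f$, $v\ne\infty$,
we have $dU_vd^{-1}=U_v$. For $v|f$ the group $dU_vd^{-1}$ contains the principal
congruence subgroup of $U_v$ of level $f$, which is a pro-$p$ group. By the
uniqueness of lifts both statements hold in the cover. So the right translates
of $\vhi'$ under $U$ span a representation $W$ of $\SL_2(A/(f))$. It consists of
$\mu$-eigenfunctions of $a_f$, since $U$ centralises $G$.

We claim that $W$ has a generic constituent. The argument is the one familiar
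from the theory of newforms. For $v|f$ let $P_v$ be the projection onto the
vectors fixed by $N(f\mathfrak p_v^{-1})$. Suppose that $w\ne0$ is a genuine
vector fixed by $dU_vd^{-1}$ with $P_vw=w$. Modulo $\mu_n$, the group
$dU_vd^{-1}$ is a maximal parahoric subgroup, hence a maximal subgroup, of
$\SL_2(K_v)$, and it does not contain $N(f\mathfrak p_v^{-1})$. So the stabiliser
of $w$ in the preimage of $\SL_2(K_v)$ is an open subgroup mapping onto
$\SL_2(K_v)$. It meets $\mu_n$ trivially as $w$ is genuine, contrary to
Theorem~\ref{thm:Kubota}(b). Thus $(1-P_v)w\ne0$ for any such $w$. Since
operators at different places commute, we may apply this to the places dividing
$f$ one after the other and get
$$0\ne\prod_{v|f}(1-P_v)\,\vhi'\in W.$$
Only primitive characters of $N(A/(f))$ occur in this vector, and the claim
follows.

Let $\tau\subseteq W$ be a generic constituent and $\sigma$ its dual. For
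$g\in G$ let $F(g)\in\sigma$ be the linear form $w\mapsto w(g)$ on $\tau$. For
$\gamma\in\La$ we have $w(\gamma_Gg)=w(g\gamma_U^{-1})$, so
$F(\gamma_Gg)=\sigma(\gamma)F(g)$. By \eqref{eq:adelic}, $F$ is a non-zero
vector of $I(\sigma)$, and it is an eigenvector of $a_f$ with eigenvalue $\mu$.
\end{proof}

\begin{cor}   \label{cor:generic}
 Let $0<\eps<\kappa-2$. There is a square matrix $z$ over $\CC\La$ with
 $\|\la_\La(z)\|\le2$ such that for every monic $f\in A$ some generic
 representation $\sigma$ of $\SL_2(A/(f))$ satisfies
 $\|\sigma(z)\|\ge\kappa-\eps$.
\end{cor}

\begin{proof}
Let $z$ be the block diagonal sum of the matrices attached by
Theorem~\ref{thm:induce} to the elements of $\cA$. For $\sigma$ as in
Proposition~\ref{prop:generic} we get $\kappa\le\max\{\|\sigma(z)\|,2\}+\eps$.
\end{proof}

\begin{rem}
The cover is needed only for the claim on $W$. For $n=1$ the proof of
Proposition~\ref{prop:eigen} still works, but it produces the constant function,
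whose translates never give a non-trivial generic representation. This is why we
have to exclude $q=2$.
\end{rem}

\section{Representations of special linear groups}   \label{sec:SL}

We now drop the assumption on $q$. We write $x_{ij}(a)$ for the elementary
matrices and embed $\La$ into $\SL_3(A)$ as the upper left block.

\subsection{The level of a representation}
Let $m\ge3$ and $0\ne f\in A$. By Bass, Milnor and Serre \cite[Cor.~4.3]{BMS67},
the kernel of $\SL_m(A)\to\SL_m(A/(f))$ is the normal subgroup generated by the
$x_{ij}(a)$ with $a\in(f)$.

\begin{lem}   \label{lem:level}
 Let $\pi$ be a finite-dimensional irreducible representation of $\SL_m(A)$,
 $m\ge3$. There is a finite quotient $R=A/(f)$ such that $\pi$ factors through
 $\SL_m(R)$ and has a non-zero vector which is fixed by $x_{im}(R)$ for $i<m-1$
 and on which $x_{m-1,m}(R)$ acts by a primitive character.
\end{lem}

\begin{proof}
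The set $\{a\in A\mid\pi(x_{ij}(a))=1\}$ does not depend on $i\ne j$, and it is
an ideal $(f)$ by the commutator relations. The commuting matrices
$\pi(x_{12}(a))$ have order dividing $p$, so they form a finite group. Hence
$f\ne0$, and $\pi$ factors through $\SL_m(R)$ with $R=A/(f)$.

Write $R=\prod_kR_k$ as a product of local rings, and accordingly
$\pi=\bigotimes_k\pi_k$. By the definition of $f$, each $\pi_k$ is non-trivial on
$x_{m-1,m}(a)$ for some $a$ in the minimal ideal of $R_k$. So $\pi$ contains a
character of the abelian group $\prod_{i<m}x_{im}(R)\cong R^{m-1}$ which is
primitive on the last factor. Fix a primitive character $e$ of $R$. The
characters of $R^{m-1}$ are the maps $y\mapsto e(\xi y)$ for row vectors $\xi$,
and the one we have found has a unit as its last coordinate. Conjugating by
$\SL_{m-1}(R)$ we may replace it by $\xi=(0,\ldots,0,1)$.
\end{proof}

\subsection{Gelfand--Graev representations}
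The analysis along unipotent radicals in the next two proofs follows
\cite[\S2]{MS24}.

\begin{prop}   \label{prop:GG}
 Let $\pi$ be a non-zero finite-dimensional representation of $\SL_3(A)$. There
 is a monic $f_1\in A$ such that $\pi|_\La$ contains every generic
 representation of $\SL_2(A/(f_1))$.
\end{prop}

\begin{proof}
We may assume that $\pi$ is irreducible. Let $R=A/(f)$ be as in
Lemma~\ref{lem:level}, and let $\xi$ be a character of $Y=x_{13}(R)x_{23}(R)$
occurring in $\pi$ which is trivial on the first factor and primitive on the
second. Its stabiliser in $\SL_2(R)$ is $N(R)=x_{12}(R)$. So the
$\xi$-eigenspace contains an eigenvector $w$ for $N(R)$, with character $\psi$
say. The translates of $w$ under representatives of $\SL_2(R)/N(R)$ lie in
distinct eigenspaces of $Y$. Therefore
\begin{equation}   \label{eq:GG}
  \Ind_{N(R)}^{\SL_2(R)}\psi\subseteq\pi|_{\SL_2(R)}.
\end{equation}
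Let $(f_1)/(f)$ be the largest ideal of $R$ in the kernel of $\psi$, with $f_1$
monic, so that $\psi$ is a primitive character of $A/(f_1)$. The primitive
characters of $A/(f_1)$ form a single orbit under $R^\times$. Replacing $w$ by
its images under the elements $\diag(y,1,y^{-1})$, $y\in R^\times$, we see that
\eqref{eq:GG} holds for each of them. The claim follows by Frobenius
reciprocity.
\end{proof}

\begin{thm}   \label{thm:SL3}
 Let $q>2$ and $\eps>0$. There is a square matrix $z$ over the group algebra of
 $\Gamma=\SL_3(\FF_q[t])$ such that
 $$\|\la_\Gamma(z)\|\le2\qquad\text{and}\qquad
   \|\pi(z)\|\ge q^{1/2}+q^{-1/2}-\eps$$
 for all non-zero finite-dimensional unitary representations $\pi$ of $\Gamma$.
 In particular, $\Gamma$ has no asymptotically tempered sequence and is not
 purely matricial field.
\end{thm}

\begin{proof}
We may assume that $\eps<\kappa-2$. Take $z$ as in Corollary~\ref{cor:generic}.
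The restriction of $\la_\Gamma$ to $\La$ is a multiple of $\la_\La$, so
$\|\la_\Gamma(z)\|\le2$. Given $\pi$, let $f_1$ be as in
Proposition~\ref{prop:GG}. Then $\pi|_\La$ contains the representation $\sigma$
attached to $f_1$ by Corollary~\ref{cor:generic}, whence
$\|\pi(z)\|\ge\|\sigma(z)\|\ge\kappa-\eps$. The last assertion follows from
Lemma~\ref{lem:perm}(a).
\end{proof}

For $q=2$ we will need the analogue of the theorem of Magee and de la Salle
\cite[Thm.~1.1]{MS24}. Their proof carries over, and we include it for
completeness.

\begin{prop}   \label{prop:SL4}
 For any $q$, the group $\SL_4(A)$ has no asymptotically tempered sequence.
\end{prop}

\begin{proof}
Let $\pi$ be finite-dimensional and irreducible, and let $R$ be as in
Lemma~\ref{lem:level}. Consider a non-zero eigenspace of
$x_{14}(R)x_{24}(R)x_{34}(R)$ whose character is trivial on the first two factors
and primitive on the third. It is stable under $Y=x_{13}(R)x_{23}(R)$ and under
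the upper left block $\SL_2(R)$. By the Euclidean algorithm every character of
$Y$ is conjugate under $\SL_2(R)$ to one which is trivial on $x_{23}(R)$. So
$\pi$ has a non-zero vector which is fixed by $x_{23}(R)$ and $x_{24}(R)$ and on
which $x_{34}(R)$ acts by a primitive character. For the subgroup $\SL_3(R)$ on
the last three coordinates, this is the situation of \eqref{eq:GG} with
$\psi=1$. Hence $\pi$ has a non-zero vector fixed by the middle block
$\SL_2(A)$. This group is not amenable, so by Kesten's theorem it carries a
finitely supported probability measure $z$ of norm less than~$1$ in the regular
representation. But $\|\pi(z)\|=1$ for all $\pi$.
\end{proof}

\section{Arithmetic groups of higher rank}   \label{sec:arith}

Let $k$ be a global function field with field of constants $\FF_q$, let $S$ be a
finite non-empty set of places of $k$, and $\cO_S$ the ring of $S$-integers. Let
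$\bG$ be a connected, absolutely almost simple algebraic group over $k$. A
subgroup of $\bG(k)$ is \emph{$S$-arithmetic} if it is commensurable with
$\bG(\cO_S)$, for some $k$-embedding of $\bG$ into a general linear group.

\subsection{Reduction to special linear groups}
We will use the following result \cite[Thm.~7.2]{BT65}.

\begin{thm}[Borel--Tits]   \label{thm:BT}
 Let $\Phi$ be the relative root system of $\bG$ over $k$. Then $\bG$ has a
 split semisimple $k$-subgroup with root system
 $\{\alpha\in\Phi\mid2\alpha\notin\Phi\}$.
\end{thm}

\begin{thm}   \label{thm:main}
 Assume that
 \begin{enumerate}
  \item[\rm(1)] the $k$-rank of $\bG$ is at least~$3$; or
  \item[\rm(2)] the relative root system of $\bG$ is of type $A_2$ or $G_2$, and
   $q>2$.
 \end{enumerate}
 Then no $S$-arithmetic subgroup $\Gamma$ of $\bG(k)$ has an asymptotically
 tempered sequence. In particular, $\Gamma$ is not purely matricial field.
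\end{thm}

\begin{proof}
We claim that there is a $k$-homomorphism $\SL_m\to\bG$ with finite kernel, where
$m=3$ if $q>2$ and $m=4$ if $q=2$. By Theorem~\ref{thm:BT} we may assume for this
that $\bG$ is split. An irreducible root system of rank at least~$3$, or of type
$G_2$, has a closed subsystem of type $A_2$, which settles the case $q>2$. If
$q=2$, then $\bG$ has a Levi subgroup of type $A_3$, $B_3$ or $C_3$. In type
$B_3$ the long roots form a subsystem of type $A_3$. In type $C_3$ we use that
$\Sp_6$ contains the split group $\SO_6$ in characteristic~$2$. This proves the
claim.

By the Riemann--Roch theorem $\cO_S$ contains a non-constant element $t$, so it
contains the polynomial ring $A=\FF_q[t]$. A congruence subgroup of
$\SL_m(\cO_S)$ is mapped into $\bG(\cO_S)$. Hence a subgroup of finite index of
$\SL_m(A)$ is mapped into $\Gamma$, with finite kernel. If $\Gamma$ had an
asymptotically tempered sequence, then so would $\SL_m(A)$ by
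Lemma~\ref{lem:perm}(b). This contradicts Theorem~\ref{thm:SL3}, respectively
Proposition~\ref{prop:SL4}.
\end{proof}

\subsection{Groups of large absolute rank}
By a theorem of Harder \cite{Ha75}, an anisotropic absolutely almost simple group
over a global function field is of type $A$. This allows us to replace the
condition on the relative rank by one on the absolute type.

\begin{cor}   \label{cor:types}
 Assume that $\bG$ is of absolute type $B_m$ $(m\ge4)$, $C_m$ $(m\ge6)$, $D_m$
 $(m\ge8)$, $E_7$, $E_8$ or $F_4$, or of type $G_2$ with $q>2$. Then no
 $S$-arithmetic subgroup of $\bG(k)$ is purely matricial field.
\end{cor}

\begin{table}[htbp]
\[\begin{array}{c|ccccccc}
  & B_m& C_m& D_m\ (m\ge5)& E_7& E_8& F_4& G_2\\
\hline
 \text{$k$-rank}\ \ge& m-1& \lfloor m/2\rfloor& \lfloor m/2\rfloor-1& 4& 8& 4& 2\\
\end{array}\]
\caption{Relative ranks over global function fields}   \label{tab:ranks}
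\end{table}

\begin{proof}
By Harder's theorem, all factors of the anisotropic kernel of $\bG$ are of
type~$A$. Let $s$ be the $k$-rank of $\bG$. In types $B_m$, $C_m$ and $D_m$ the
underlying division algebra has exponent at most~$2$, and hence degree $d\le2$ as
$k$ is a global field. By \cite[Table~II]{Ti66} the anisotropic kernel then has a
factor $B_{m-s}$, $C_{m-ds}$, respectively $D_{m-ds}$. This forces $m-s\le1$,
$m-ds\le1$, respectively $m-ds\le3$. For the exceptional types the possible
anisotropic kernels are listed in loc.~cit. We obtain the bounds in
Table~\ref{tab:ranks}, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
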